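\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\title{\Large\bf Instability of the balanced state and periodic solutions of quadratic integrate and fire neuron models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The balanced state is the usual explanation for the asynchronous activity of strongly coupled neural networks. For a population of noisy leaky integrate and fire neurons, it has recently been proved that instantaneous inhibition of any strength leads to equilibrium. For quadratic integrate and fire neurons, the canonical model of spike generation, convergence was known only for weak coupling, and simulations indicate oscillations for strong coupling. We settle the stability of the balanced state in the Fokker--Planck description of these networks: it is unstable as soon as the number of connections is large. This holds for any number of excitatory and inhibitory populations, any invertible connectivity matrix, any time constants and reset potentials, and for constant or activity dependent noise. We also prove that periodic solutions exist, even in a single inhibitory population without delay. The tools are an exponential moment concentrated at the firing threshold, a weighted relative entropy, a formula for the sum of the cubes of the large eigenvalues, and a degree argument.
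\end{abstract}

{\footnotesize
\noindent\emph{Mathematics Subject Classification.} 35Q84, 35Q92, 35B35, 35B10, 92B20.

\noindent\emph{Key words and phrases.} Neural networks, quadratic integrate and fire models, balanced state, instability, entropy, periodic solutions.\par}

\section{Introduction}

The normal form of a neuron which can fire at arbitrarily low rates is the quadratic integrate and fire (QIF) equation $\dot V=V^2+h$, also called the theta neuron \cite{EK}. A spike is the escape of $V$ to $+\infty$. Large noisy networks of integrate and fire neurons are described by Fokker--Planck equations coupled through the firing rates \cite{BH,Br}. Most of their mathematical theory, surveyed in \cite{CR}, concerns the leaky model, which has a linear drift and a finite threshold. Blow-up, steady states and relaxation for weak coupling were studied in \cite{CCP,CPSS} for one population, and by C\'aceres and Schneider \cite{CS} for two. Stability criteria for general coupling were given in \cite{CCR}. Very recently, exponential relaxation has been proved in \cite{GC} for instantaneous inhibition of arbitrary strength. Less is known when the drift is superlinear. Perthame, Rieutord and Salort proved exponential convergence for the linear equation \cite{PRS1} and for weak inhibition \cite{PRS2}.

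The regime of main interest in neuroscience is that of strong coupling. If each neuron has $K\gg1$ synapses of strength $K^{-1/2}$, the excitatory and inhibitory currents are of order $\sqrt K$ and must nearly cancel. This is the \emph{balanced state} of van Vreeswijk and Sompolinsky \cite{VS}, who found it to be stable in networks of binary units when inhibition is fast enough. Whether it can be stable for QIF neurons is a delicate question. The response of these neurons to a fast input lags by exactly half a period at leading order \cite{FHVB}, so that strong inhibition is neutral at that order. With Cauchy distributed currents and no noise there is an exact reduction to two differential equations, whose inhibitory equilibrium is stable \cite{MPR}. On the other hand, di Volo and Torcini \cite{DT} observed oscillations in simulations of inhibitory networks with large $K$. A Hopf bifurcation of the Fokker--Planck equation was located numerically in \cite{DSGPT}, and excitatory-inhibitory networks were explored in \cite{BDT}. To our knowledge, neither stability nor instability has been proved for any balanced QIF network with Gaussian noise.

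In this paper we prove that the balanced state is \emph{always} unstable for large $K$, both spectrally and for the nonlinear system (Theorem \ref{th:inst}). Only the form of the drift for large potentials matters. For one inhibitory population we compute the frequency, of order $K^{1/4}$, and the growth rate, of order $K^{-1/2}$. For constant noise we then show that periodic solutions bifurcate where stability is first lost, provided that no eigenvalue passes through zero (Theorem \ref{th:per}). This condition always holds for one inhibitory population. Hence the relaxation theorem of \cite{GC} has no analogue for quadratic drift, and a restriction on the strength of the inhibition, such as that in \cite{PRS2}, is necessary.

One step of our method has an analogue in \cite{CS} and its predecessor \cite{CCP}. There the equation is tested against $e^{\mu v}$, with $\mu$ large. The resulting moment sees only the neurons which are about to fire, and it detects a blow-up that the other population cannot prevent. We use a multiplier adapted to a threshold at infinity, which behaves like $e^{-\lambda/v}$, and we allow $\lambda$ to be complex. It reduces the response of a population, up to any power of $1/\lambda$, to the tail of its steady density. The errors are controlled by the quadratic relative entropy of \cite{CCP,CS}. The leading terms of the response were obtained formally in \cite{FHVB,FB}. Stability is decided three orders later. A sum rule over the eigenvalues then removes the connectivity matrix from the problem.

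Oscillations in related mean field models are usually attributed to delays \cite{BH,CCR,RS} or to excitation \cite{CTV}. Neither is needed here. In an inhibitory population the growth rate is proportional to the intensity of the noise.

Section \ref{sec:model} describes the model and its solutions. Section \ref{sec:steady} deals with the steady states and with their response to a perturbation of the input. The instability is proved in Section \ref{sec:inst}, and the periodic solutions are constructed in Section \ref{sec:per}.

\section{The model and the notion of solution}\label{sec:model}

The network consists of $m\ge1$ populations. Between two spikes, the potential of a neuron of the population $\alpha$ obeys
\[
\tau_\alpha\,dV=\big(f_\alpha(V)+h_\alpha(t)\big)\,dt+\sqrt{2\tau_\alpha a_\alpha(t)}\,dW_t ,
\]
where $\tau_\alpha>0$ and $W$ is a Brownian motion. When $V$ reaches $+\infty$ the neuron fires, and it restarts from $V_R^\alpha\in[-\infty,\infty)$. The probability densities $\rho_\alpha(v,t)$ solve
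\begin{equation}\label{model}
\begin{gathered}
\tau_\alpha\partial_t\rho_\alpha+\partial_vJ_\alpha=N_\alpha(t)\,\delta(v-V_R^\alpha),\\
J_\alpha=(f_\alpha+h_\alpha)\rho_\alpha-a_\alpha\partial_v\rho_\alpha,\qquad N_\alpha(t)=J_\alpha(+\infty,t).
\end{gathered}
\end{equation}
Thus $N_\alpha$ is the firing rate in units of $1/\tau_\alpha$. If $V_R^\alpha$ is finite, there is no flux at $-\infty$. If $V_R^\alpha=-\infty$, the Dirac mass is replaced by the condition $J_\alpha(-\infty,t)=N_\alpha(t)$.

In the diffusion approximation \cite{Br}, $K$ synapses of strength $K^{-1/2}$ produce a current whose mean is of order $\kappa=\sqrt K$ and whose variance is of order one. In vector notation,
\begin{equation}\label{coupling}
h(t)=\eta+\kappa\big(\nu+BN(t)\big),\qquad a(t)=a^0+DN(t).
\end{equation}
Here $\eta,\nu\in\R^m$ describe the external current. The real $m\times m$ matrix $B$ is the connectivity, with positive entries for excitation and negative entries for inhibition. We make two assumptions throughout.

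\begin{itemize}
\item[(H1)] Each $f_\alpha$ is smooth, and $f_\alpha(v)=v^2$ for large positive $v$. If $V_R^\alpha=-\infty$, then also $f_\alpha(v)=v^2$ for large negative $v$. If $V_R^\alpha$ is finite, then $f_\alpha\to+\infty$ and $f_\alpha'/f_\alpha^2\to0$ as $v\to-\infty$.
\item[(H2)] $B$ is invertible, and $a^0$ and $D=(d_{\alpha\beta})$ have nonnegative entries. The vectors $N^*=-B^{-1}\nu$ and $a^*=a^0+DN^*$ have positive entries.
\end{itemize}

Assumption (H1) covers $f(v)=v^2$ with any reset. With a finite reset it also allows a linear leak at low potentials. Assumption (H2) says that the balance equation $\nu+BN=0$ determines positive firing rates.

We write $\theta_\alpha$ for the indicator function of $(V_R^\alpha,\infty)$. Integrating \eqref{model} in $v$ gives a formulation which contains the boundary conditions for both kinds of reset.

\begin{definition}
A solution of \eqref{model}--\eqref{coupling} on a time interval $\mathcal I$ consists of probability densities $\rho_\alpha\in H^1_{loc}(\mathcal I;W^{1,1}(\R))$ and positive functions $N_\alpha\in H^1_{loc}(\mathcal I)$ such that, almost everywhere,
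\begin{equation}\label{weak}
(f_\alpha+h_\alpha)\rho_\alpha-a_\alpha\partial_v\rho_\alpha
=N_\alpha\theta_\alpha-\tau_\alpha\,\partial_t\!\int_{-\infty}^v\rho_\alpha ,\qquad \alpha=1,\dots,m .
\end{equation}
\end{definition}

\section{Steady states and their linear response}\label{sec:steady}

Except in Theorem \ref{th:steady}, this section concerns a single population with constant $h\in\R$ and $a>0$, and we omit the index $\alpha$. All constants can be chosen uniformly for $(h,a)$ in a compact subset of $\R\times(0,\infty)$.

\subsection{Steady states}

Let $U'=(f+h)/a$ and
\[
\T F(v)=\frac1a\int_v^\infty e^{U(v)-U(y)}F(y)\,dy,\qquad\text{so that}\qquad (f+h)\T F-a(\T F)'=F .
\]
Since $e^U$ is not integrable at $+\infty$, the steady density is $\rho=N\,\T\theta$. It has mass one if $N\,I(h,a)=1$, where
\begin{equation}\label{I}
I(h,a)=\int_\R\T\theta=\frac1a\int_{V_R}^\infty\int_{-\infty}^y\exp\Big(-\frac ha(y-v)-\frac1a\int_v^yf\Big)\,dv\,dy .
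\end{equation}
The function $\rho$ is positive and locally Lipschitz. We set $\psi=\rho'/\rho$ and describe the tails. For large $v$, put $x=1/v$ and $y=v+x^2z$. Then
\begin{equation}\label{tail}
\rho(v)=\frac{Nx^2}{a}\int_0^\infty e^{-(z+hx^2z+x^3z^2+x^6z^3/3)/a}\,dz
=N\Big(\frac1{v^2}-\frac h{v^4}-\frac{2a}{v^5}+O(v^{-6})\Big),
\end{equation}
and the integral is a $C^\infty$ function of $x$ up to $x=0$.

If $V_R=-\infty$, the part $y>v/2$ of the integral defining $\rho$ is exponentially small as $v\to-\infty$. The same substitution gives $\rho\sim N/v^2$ and $\rho'=O(|v|^{-3})$, so $\psi$ is bounded. If $V_R$ is finite, then on $(-\infty,V_R)$ the density is a multiple of $e^U$ and $\psi=(f+h)/a$. In both cases $\rho$ is bounded and $I$ is finite.

We fix $v_1>1$ such that $f=v^2$ on $[v_1,\infty)$ and $2|h|\le v_1^2$. For a finite reset we also require that $|V_R|<v_1$, and that $\psi\ge1$ and $|\psi'|\le\psi^2/2$ on $(-\infty,-v_1]$.

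As in \cite{CCP,CS}, we read \eqref{I} as a Laplace transform, here in the variables $(h/a,1/a)$. It follows that $I$ is real analytic, that $\partial_hI<0$, and that $I(\cdot,a)$ maps $\R$ onto $(0,\infty)$. Hence there is a unique $h^*\in\R^m$ with $N_\alpha^*I_\alpha(h_\alpha^*,a_\alpha^*)=1$ for every $\alpha$.

\begin{theorem}\label{th:steady}
For large $\kappa$, the system \eqref{model}--\eqref{coupling} has exactly one steady state whose firing rates $N^\kappa$ lie in a fixed small neighbourhood of $N^*$. Its parameters satisfy $(N^\kappa,h^\kappa,a^\kappa)=(N^*,h^*,a^*)+O(1/\kappa)$.
\end{theorem}

\begin{proof}
For $N$ near $N^*$, the equations $N_\alpha I_\alpha(h_\alpha,(a^0+DN)_\alpha)=1$ define a smooth function $h=H(N)$. The steady states are the solutions of $\nu+BN=\kappa^{-1}(H(N)-\eta)$. Since $B$ is invertible, the implicit function theorem applies at $\kappa^{-1}=0$.
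\end{proof}

We call it the \emph{balanced state}. For one inhibitory population with constant noise it is the only steady state, because $N\mapsto N\,I(\eta+\kappa(\nu+BN),a)$ is then increasing.

\subsection{The relative entropy estimate}

Let $\|\cdot\|$ be the norm of $L^2(\rho\,dv)$. Let $\mathcal V$ be the Hilbert space of complex functions with $\|w\|^2+\|w'\|^2<\infty$ and $\int\rho w=0$. For real $w$, the quantity $\|w\|^2$ is the quadratic relative entropy of $\rho(1+w)$.

The Poincar\'e inequality used in \cite{CS} fails for the heavy tail \eqref{tail}. Two weaker inequalities will suffice. First, for every $\varepsilon\in(0,1)$,
\begin{equation}\label{wp}
\sup_{|v|\le v_1}|w|\le\varepsilon\|w\|+C_\varepsilon\|w'\|,\qquad w\in\mathcal V .
\end{equation}
Indeed, take a bounded interval containing $[-v_1,v_1]$ whose complement has mass at most $\varepsilon^2/4$. Since $\int\rho w=0$, the $\rho$-average of $w$ on this interval has modulus at most $\varepsilon\|w\|$. The oscillation of $w$ there is at most $C_\varepsilon\|w'\|$.

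Second, if $V_R$ is finite,
\begin{equation}\label{hardy}
\int_{-\infty}^{-v_1}\rho|w|^2\le\int_{-\infty}^{-v_1}\psi^2\rho|w|^2\le C\big(\|w'\|^2+|w(-v_1)|^2\big).
\end{equation}
To see this, multiply $(\psi\rho)'\ge\psi^2\rho/2$ by $|w|^2$ and integrate by parts on $(v,-v_1)$. The boundary term at $v$ has the favourable sign, and Young's inequality gives a bound independent of $v$. In particular, for either kind of reset, $\psi\in L^2(\rho)$ and $w\mapsto\psi w$ is bounded from $\mathcal V$ to $L^2(\rho)$.

Take $\tau=1$, and perturb the equation by a flux $e^{\lambda t}\rho g$ and a source $e^{\lambda t}\rho s$. The changes $e^{\lambda t}\rho w$ of the density and $e^{\lambda t}n$ of the firing rate satisfy
\begin{equation}\label{res}
N\theta w-a\rho w'+\rho g=n\theta+\int_{-\infty}^v\rho\,(s-\lambda w).
\end{equation}
To solve this problem we add a weight to the entropy, in order to exploit the transport at infinity. Weighted entropies also appear in \cite{PRS2}.

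\begin{theorem}\label{th:res}
There are $\delta,C>0$ with the following property. For $\re\lambda>-\delta$ and $g,s\in L^2(\rho)$ with $\int\rho s=0$, equation \eqref{res} has a unique solution $(w,n)\in\mathcal V\times\C$. The solution operator is holomorphic in $\lambda$, and
\begin{equation}\label{est}
\|w\|+\|w'\|+|n|\le C\big(\|g\|+\|s\|\big).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1. The entropy identity.}
Let $(w,n)$ be a solution. Denote by $J$ either side of \eqref{res}, and set $w_F=n/N$. We have $J\to n$ at $+\infty$. On $(V_R,\infty)$ the function $Nw-J=\rho(aw'-g)$ belongs to $L^2(dv)$. Thus $w\to w_F$ along a sequence tending to $+\infty$.

If $V_R=-\infty$, the same holds at $-\infty$, and we put $w_R=w_F$. Otherwise we put $w_R=w(V_R)$. In this case $\int_{-\infty}^v\rho\le\rho(v)$ for $v\le-v_1$, so that $|J|\le\|s-\lambda w\|\sqrt\rho$ there. Hence $J\bar w\to0$ along a sequence tending to $-\infty$.

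Let $\varphi\ge0$ satisfy $|\varphi'|\le C\rho$. We differentiate \eqref{res}, multiply by $\varphi\bar w$, integrate by parts between points of these sequences, and take real parts. In the limit,
\begin{equation}\label{ent}
\begin{split}
&\re\lambda\int\varphi\rho|w|^2+a\int\varphi\rho|w'|^2-\frac N2\int\theta\varphi'|w|^2\\
&\qquad+\frac N2\varphi(V_R)|w_R-w_F|^2+\frac N2\big(\varphi(\infty)-\varphi(V_R)\big)|w_F|^2\\
&\qquad\qquad=\re\int\rho\,\big[g(\varphi\bar w)'+\varphi s\bar w-a\varphi'w'\bar w\big].
\end{split}
\end{equation}

\emph{Step 2. The estimate for $\re\lambda\ge0$.}
The choice $\varphi=1$ gives
\begin{equation}\label{diss}
\|w'\|^2\le C\big(\|g\|^2+\|s\|\,\|w\|\big).
\end{equation}
Next we choose $\varphi\ge0$ with $\varphi'=-\rho$ for $|v|>v_1$ and $\varphi(\infty)-\varphi(V_R)\ge1$. Then \eqref{ent} controls $|n|^2$ and the integral of $\theta\rho|w|^2$ over $|v|>v_1$. For a finite reset, the left tail is controlled by \eqref{hardy}. After Young's inequality we find
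\[
|n|^2+\|w\|^2\le C\Big(\sup_{|v|\le v_1}|w|^2+\|w'\|^2+\|g\|^2+\|s\|^2\Big).
\]
We absorb the supremum by \eqref{wp}, and then insert \eqref{diss}. This proves \eqref{est}, and therefore uniqueness.

\emph{Step 3. Existence.}
Let $\lambda=0$, and let $g$ and $s$ be bounded and compactly supported. Then $F=\int_{-\infty}^v\rho s-\rho g$ has compact support. The function $\T F$ vanishes near $+\infty$ and is a multiple of $e^U$ near $-\infty$. Hence
\begin{equation}\label{zero}
\rho w=\T F+\frac nN\rho,\qquad n=-N\int\T F
\end{equation}
defines a solution in $\mathcal V\times\C$. Such data are dense, so \eqref{est} gives existence for all data.

If the problem is solvable at a point $\lambda_0$ with $\re\lambda_0\ge0$, we move $(\lambda-\lambda_0)w$ into $s$. A Neumann series then solves it uniquely for $|\lambda-\lambda_0|<1/(2C)$, with constant $2C$. The radius does not depend on $\lambda_0$, which proves the theorem.
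\end{proof}

For $s=0$ we write $(w,n)=\G(\lambda)g$. A unit change of $h$ corresponds to $g=1$, and a unit change of $a$ to $g=-\psi$. We denote the resulting values of $n$ by $R(\lambda)$ and $S(\lambda)$, respectively. Formula \eqref{zero}, monotone convergence and the identity $\partial_h\T=-\T^2$ give
\begin{equation}\label{gain}
R(0)=N\int\T\rho=\partial_h(1/I)>0 .
\end{equation}

\subsection{The exponential moment}

The next result shows that, at high frequency, the response depends on the reset and on the rest of the drift only through the factor $N$.

\begin{theorem}\label{th:exp}
There are real numbers $r_k,s_k$, continuous in $(h,a)$, such that for every $\ell$
\[
\Big|R(\lambda)-\sum_{k=1}^\ell\frac{r_k}{\lambda^k}\Big|+\Big|S(\lambda)-\sum_{k=1}^\ell\frac{s_k}{\lambda^k}\Big|\le\frac{C_\ell}{|\lambda|^{\ell+1}},\qquad\re\lambda\ge0,\ |\lambda|\ge1 .
\]
The first coefficients are
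\begin{equation}\label{coef}
(r_1,\dots,r_5)=N\,(0,\,2,\,0,\,-8h,\,-72a),\qquad(s_1,s_2,s_3)=N\,(0,\,0,\,12).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1. The multiplier.}
Let $T$ be the time at which the diffusion $dV=(f+h)\,dt+\sqrt{2a}\,dW$, started at $v$, reaches $+\infty$. By the classical theory of one-dimensional diffusions, its mean is $\int\T\mathbf 1_{(v,\infty)}$. This is finite and tends to $0$ as $v\to\infty$. Thus, for $\re\lambda\ge0$, the function $u(v)=\mathbb E_v\,e^{-\lambda T}$ satisfies
\[
au''+(f+h)u'=\lambda u,\qquad|u|\le1,\qquad u(+\infty)=1 .
\]
Integrating $a(e^Uu')'=\lambda e^Uu$ shows that $u'$ is bounded on $[v_1,\infty)$ for each $\lambda$.

For a real function $\zeta\in C_c^\infty(\R)$ we have
\[
\lambda\int\zeta^2|u|^2e^U+a\int\zeta^2|u'|^2e^U=-2a\int\zeta\zeta'u'\bar u\,e^U .
\]
Since $\re\lambda\ge0$, the modulus of the left side is at least $1/\sqrt2$ times the sum of the moduli of its two terms. Hence
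\[
|\lambda|\int\zeta^2|u|^2+\int\zeta^2|u'|^2\le C\int\zeta'^2|u|^2 .
\]
Iterating with nested cut-off functions, we obtain
\begin{equation}\label{loc}
\|u\|_{H^1(v_1,v_1+1)}\le C_\ell|\lambda|^{-\ell}\qquad\text{for every }\ell .
\end{equation}
So the multiplier concentrates at the threshold, even when $\lambda$ is purely imaginary.

\emph{Step 2. The tail coefficients.}
Set $Lq=-\big((f+h)q-aq'\big)'$. Let $\mathcal A$ be the class of functions $q(v)=v^{-2}\phi(1/v)$ on $[v_1,\infty)$, with $\phi\in C^\infty([0,1/v_1])$. This class is stable under $\partial_v$ and $L$, and it contains $\rho$ by \eqref{tail}. We write $q\sim\sum_{j\ge2}c_j(q)v^{-j}$ and put $c_0=c_1=0$. The flux $(f+h)q-aq'$ tends to $c_2(q)$ at infinity, and
\begin{equation}\label{rec}
c_{j+1}(Lq)=j\,\big[c_{j+2}(q)+h\,c_j(q)+(j-1)\,a\,c_{j-1}(q)\big],\qquad j\ge1 .
\end{equation}
A related hierarchy is used formally in \cite{GDT}.

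\emph{Step 3. The expansion.}
Let $(w,n)=\G(\lambda)g$, with $g=1$ or $g=-\psi$. On $[v_1,\infty)$ the function $q=\rho w$ solves $\lambda q-Lq=q_0$, where $q_0=-\rho'$ or $q_0=\rho''$, respectively. Its flux tends to $n$. The remainder
\[
\tilde q=q-\sum_{k=0}^{\ell}\lambda^{-k-1}L^kq_0
\quad\text{solves}\quad
\lambda\tilde q-L\tilde q=\lambda^{-\ell-1}L^{\ell+1}q_0 .
\]
By \eqref{est}, it is bounded in $L^1(v_1,\infty)$ uniformly in $\lambda$.

Let $\chi$ be smooth, equal to $0$ near $v_1$ and to $1$ on $[v_1+1,\infty)$. We test the equation against $\chi u$. The boundary term $au'\tilde q$ vanishes along a sequence tending to infinity, and we get
\[
n-\sum_{k=0}^\ell\frac{c_2(L^kq_0)}{\lambda^{k+1}}
=\frac1{\lambda^{\ell+1}}\int\chi u\,L^{\ell+1}q_0+\int\tilde q\,\big[2a\chi'u'+\big(a\chi''+(f+h)\chi'\big)u\big].
\]
The right side is $O(|\lambda|^{-\ell-1})$, by $|u|\le1$ and \eqref{loc}. This proves the expansions. The coefficient of $\lambda^{-k-1}$ is $c_2(L^kq_0)$.

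\emph{Step 4. The first coefficients.}
For $q_0=-\rho'$, formulas \eqref{tail} and \eqref{rec} give the following values, divided by $N$:
\[
\begin{array}{c|ccccc}
 &c_2&c_3&c_4&c_5&c_6\\\hline
q_0&0&2&0&-4h&-10a\\
Lq_0&2&0&-6h&-16a&\\
L^2q_0&0&-8h&-36a&&\\
L^3q_0&-8h&-72a&&&\\
L^4q_0&-72a&&&&
\end{array}
\]
For $q_0=\rho''$ the first three rows begin with $(0,0,6)$, $(0,12)$ and $(12)$. The first columns are \eqref{coef}.
\end{proof}

\section{Instability of the balanced state}\label{sec:inst}

We return to the network. Consider a steady state with densities $\rho_\alpha^\infty$ and firing rates $N^\infty$, and write $\rho_\alpha=\rho_\alpha^\infty(1+w_\alpha)$ and $N=N^\infty+n$. The unknown $X=(w_\alpha,n_\alpha)_\alpha$ takes values in $\mathcal X=\prod_\alpha(\mathcal V_\alpha\times\C)$. Equation \eqref{weak} is exactly \eqref{res} with $s=0$, with $\lambda$ replaced by $\tau_\alpha\partial_t$, and with $g=\mathcal KX+\mathcal Q(X,X)$, where
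\begin{align*}
(\mathcal KX)_\alpha&=\kappa(Bn)_\alpha-(Dn)_\alpha\psi_\alpha,\\
\mathcal Q(X,\tilde X)_\alpha&=\kappa(Bn)_\alpha\tilde w_\alpha-(Dn)_\alpha(\psi_\alpha\tilde w_\alpha+\tilde w_\alpha').
\end{align*}
These are a bounded linear map and a bounded bilinear map, with values in $\mathcal Y=\prod_\alpha L^2(\rho_\alpha^\infty)$.

From now on $\G(\lambda)$, $R(\lambda)$ and $S(\lambda)$ denote the diagonal operators with entries $\G_\alpha(\tau_\alpha\lambda)$, $R_\alpha(\tau_\alpha\lambda)$ and $S_\alpha(\tau_\alpha\lambda)$. A number $\lambda$ with $\re\lambda\ge0$ is an \emph{eigenvalue} if the linearized system has a solution $e^{\lambda t}X$ with $X\ne0$, that is, if $X=\G(\lambda)\mathcal KX$. Since $\mathcal KX$ depends only on $n$, the eigenvalues are the zeros of
\[
\Phi(\lambda,\kappa)=\det A(\lambda,\kappa),\qquad A(\lambda,\kappa)=\mathrm{Id}-\kappa R(\lambda)B-S(\lambda)D .
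\]
Characteristic equations of this kind were derived for the leaky model in \cite{BH,CCR}. By Theorem \ref{th:exp}, $A\to\mathrm{Id}$ as $|\lambda|\to\infty$ with $\kappa$ bounded. Thus each steady state has finitely many eigenvalues with $\re\lambda\ge0$.

\begin{theorem}\label{th:inst}
Assume (H1) and (H2). There are $c,\kappa_1>0$ such that, for every $\kappa\ge\kappa_1$, the balanced state has the following properties.
\begin{enumerate}
\item It has an eigenvalue $\lambda_\kappa$ with $\re\lambda_\kappa\ge c/\kappa$ and $c\sqrt\kappa\le|\lambda_\kappa|\le\sqrt\kappa/c$.
\item For one inhibitory population, with $B=-b<0$ and $D=d$, this eigenvalue satisfies
\[
\im\lambda_\kappa\sim\frac{\sqrt{2bN^*\kappa}}{\tau},\qquad
\re\lambda_\kappa\sim\frac{3\,(3a^*-dN^*)}{\tau\,bN^*\kappa}\qquad\text{as }\kappa\to\infty .
\]
\item It is nonlinearly unstable. More precisely, \eqref{model}--\eqref{coupling} has a solution on $(-\infty,0]$, with non-constant firing rates, which converges to the balanced state in $\mathcal X$ as $t\to-\infty$.
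\end{enumerate}
\end{theorem}

The time translates of this last solution start arbitrarily close to the balanced state, and their firing rates move away from $N^\kappa$ by a fixed amount.

\begin{proof}
\emph{Step 1. A polynomial approximation of $\Phi$.}
Fix $\ell=6m+2$. Let $R^\ell$ and $S^\ell$ be the expansions of $R$ and $S$ at the balanced state, truncated after the power $\lambda^{-\ell}$. Then
\[
P_\kappa(\lambda)=\lambda^{m\ell}\det\big(\mathrm{Id}-\kappa R^\ell(\lambda)B-S^\ell(\lambda)D\big)
\]
is a real monic polynomial of degree $m\ell$. By \eqref{coef}, $\kappa^{-m}P_\kappa$ converges as $\kappa\to\infty$ to
\begin{equation}\label{limit}
\det(-B)\prod_{\alpha=1}^m\frac{2N_\alpha^*}{\tau_\alpha^2}\,\lambda^{\ell-2}\Big(1-\frac{4h_\alpha^*}{\tau_\alpha^2\lambda^2}-\frac{36a_\alpha^*}{\tau_\alpha^3\lambda^3}+\cdots\Big),
\end{equation}
a polynomial of degree exactly $m(\ell-2)$. By Hurwitz's theorem, $m(\ell-2)$ roots of $P_\kappa$ converge to the roots of \eqref{limit}.

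For $\lambda=\sqrt\kappa\,z$, on the other hand,
\[
\lambda^{-m\ell}P_\kappa(\lambda)\longrightarrow\det(\mathrm{Id}-z^{-2}M),\qquad M=\diag(2N_\alpha^*/\tau_\alpha^2)\,B,
\]
locally uniformly in $z\ne0$. The eigenvalues $\mu_1,\dots,\mu_m$ of $M$ are nonzero. Hence the remaining roots $\lambda_1,\dots,\lambda_{2m}$ are large, and the quotients $\lambda_j/\sqrt\kappa$ converge to the numbers $\pm\sqrt{\mu_i}$.

\emph{Step 2. The sum rule.}
By Newton's identities, the cubes of the roots of a polynomial $\lambda^p+e_2\lambda^{p-2}+e_3\lambda^{p-3}+\cdots$ add up to $-3e_3$. Since $r_1=r_3=s_1=s_2=0$, the polynomial $P_\kappa$ has this form, with
\[
e_3=-12\sum_\alpha d_{\alpha\alpha}N_\alpha^\kappa/\tau_\alpha^3 .
\]
By the same identity, the cubes of the roots of \eqref{limit} add up to $108\sum_\alpha a_\alpha^*/\tau_\alpha^3$. Subtracting the two sums,
\begin{equation}\label{sum}
\lim_{\kappa\to\infty}\sum_{j=1}^{2m}\lambda_j^3=-\Gamma,\qquad
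\Gamma=36\sum_{\alpha=1}^m\frac{3a_\alpha^*-d_{\alpha\alpha}N_\alpha^*}{\tau_\alpha^3}.
\end{equation}
By (H2) we have $a_\alpha^*\ge d_{\alpha\alpha}N_\alpha^*$ and $a^*_\alpha>0$, so $\Gamma>0$.

If some $\mu_i$ is not a negative real number, one of the $\lambda_j$ has a positive real part of order $\sqrt\kappa$. Otherwise, write $\lambda_j=x_j+iy_j$. Then $x_j=o(\sqrt\kappa)$, and $0<3y_j^2-x_j^2\le C\kappa$ for large $\kappa$. The real part of \eqref{sum} reads
\[
\sum_jx_j\,(3y_j^2-x_j^2)\longrightarrow\Gamma .
\]
In both cases one of the large roots, say $\lambda_1$, satisfies $\re\lambda_1\ge c_1/\kappa$, with $c_1>0$ independent of $\kappa$.

\emph{Step 3. From $P_\kappa$ to $\Phi$.}
There are only $2m$ large roots. We can therefore choose a circle centred at $\lambda_1$, with radius between $c_1/(4\kappa)$ and $c_1/(2\kappa)$, which stays at distance at least $c_2/\kappa$ from all of them. The corresponding disc lies in $\{\re\lambda\ge c_1/(2\kappa)\}$, and on it $|\lambda|$ is of order $\sqrt\kappa$. On the circle, the factorization of $P_\kappa$ gives
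\[
|\lambda^{-m\ell}P_\kappa(\lambda)|\ge c_3\kappa^{-3m}.
\]
The entries of $A$ are bounded there, so Theorem \ref{th:exp} gives
\[
|\Phi(\lambda,\kappa)-\lambda^{-m\ell}P_\kappa(\lambda)|\le C\kappa|\lambda|^{-\ell-1}\le C\kappa^{-3m-1/2}.
\]
Rouch\'e's theorem proves the first statement.

For one inhibitory population, $M=-2bN^*/\tau^2$ and the two large roots are conjugate. We take $y_1>0$. Then $y_1^2\sim\kappa|M|$, and \eqref{sum} gives $6x_1y_1^2\to\Gamma$. On the circle $|\lambda-\lambda_1|=\kappa^{-2}$ the two bounds above become $c\kappa^{-5/2}$ and $C\kappa^{-7/2}$. So there is an eigenvalue $\lambda_\kappa=\lambda_1+O(\kappa^{-2})$, which proves the second statement.

\emph{Step 4. A solution leaving the balanced state.}
We fix $\kappa\ge\kappa_1$ and use the Lyapunov--Perron method. Let $\sigma=\re\lambda_\kappa$. Let $X_1(t)=\re(e^{\lambda_\kappa t}X_0)$ be a real solution of the linearized system whose component $n$ is not identically zero. Choose $\gamma\in(\sigma,2\sigma)$ such that $\Phi$ has no zero on the line $\re\lambda=\gamma$. On this line $A^{-1}$ is bounded. Hence, by Theorem \ref{th:res}, so is
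\[
(\mathrm{Id}-\G(\lambda)\mathcal K)^{-1}\G(\lambda):\mathcal Y\to\mathcal X .
\]
By Plancherel's theorem this multiplier defines a bounded operator $\mathcal M$ from $e^{\gamma t}H^1(\R;\mathcal Y)$ to $e^{\gamma t}H^1(\R;\mathcal X)$, which preserves real functions.

Let $\xi(t)$ be smooth, equal to $1$ for $t\le0$ and to $0$ for $t\ge1$. Consider the equation
\[
Z=\mathcal M\big[\xi\,\mathcal Q(\varepsilon X_1+Z,\varepsilon X_1+Z)\big].
\]
We have $\xi\mathcal Q(X_1,X_1)\in e^{\gamma t}H^1$, because $\gamma<2\sigma$. Moreover $X_1$ and $X_1'$ are bounded for $t\le1$, and $H^1(\R)$ is an algebra. Thus the right side has norm at most $C(\varepsilon+\|Z\|)^2$, with the corresponding Lipschitz bound. For small $\varepsilon$, the contraction principle gives a real solution of norm $O(\varepsilon^2)$.

The function $X=\varepsilon X_1+Z$ satisfies \eqref{weak} for $t\le0$, and it is uniformly $O(\varepsilon)$ there. Since $Z(t)=O(e^{\gamma t})$ and $\gamma>\sigma$, it tends to $0$ at $-\infty$ and its firing rates are not constant.

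\emph{Step 5. Positivity.}
It remains to check that the densities are nonnegative. We do this for any uniformly small solution $X$ which either tends to $0$ at $-\infty$ or is periodic. We omit the index $\alpha$.

By smallness, $N(t)$ and $a(t)$ are positive. Take $v_2\ge v_1$ large, and set $\varphi=1/v$ for $v>v_2$ and $\varphi=1+1/v$ for $v<-v_2$. Then, on $|v|>v_2$,
\[
\varphi>0,\qquad E:=(f+h(t))\varphi'+a(t)\varphi''<0 .
\]
Again by smallness, $\rho>0$ on $[-v_2,v_2]$. For almost every $t$, \eqref{weak} shows that $J$ is absolutely continuous outside this interval, so $\rho$ is $C^1$ there. On a component $(v_-,v_+)$ of $\{\rho<0\}$,
\[
\int_{v_-}^{v_+}\varphi\,\partial_vJ=\big[\varphi J+a\varphi'\rho\big]_{v_-}^{v_+}+\int_{v_-}^{v_+}E\rho_- ,
\]
where $\rho_-=\max(-\rho,0)$.

The bracket is nonpositive. At a finite endpoint we have $\rho=0$ and $J=-a\partial_v\rho$, which has the required sign. At $+\infty$ both terms vanish. At $-\infty$ we have $\rho\to0$, and $J$ tends to $0$ or to $N$. Adding up the components,
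\[
\tau\frac d{dt}\int\varphi\rho_-\le\int E\rho_-\le0 .
\]
If $X\to0$ at $-\infty$, then $\int\varphi\rho_-$ is nonincreasing and has limit $0$ at $-\infty$, so it vanishes. If $X$ is periodic, integration over a period gives $\rho_-=0$.
\end{proof}

\begin{remark}
The homogeneous model of \cite{DSGPT} corresponds to $m=1$, $\tau=1$, $f=v^2$, $V_R=-\infty$, $\eta=a^0=0$ and $d=b^2/2$. For every $\nu,b>0$, Theorem \ref{th:inst} gives an eigenvalue with
\[
\im\lambda\sim\sqrt{2\nu}\,K^{1/4},\qquad\re\lambda\sim3b\,K^{-1/2}.
\]
\end{remark}

\begin{remark}
Suppose that each population is divided into finitely many classes, with different $\eta$, $f$ and $V_R$, and that $N_\alpha$ is the mean of their firing rates. Then $1/I_\alpha$, $R_\alpha$ and $S_\alpha$ are replaced by their means over the classes. The coefficients $r_2$, $r_5$ and $s_3$ are linear in $N$, and $r_4$ does not enter \eqref{sum}. Hence Theorem \ref{th:inst} holds with the same proof.
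\end{remark}

In biological terms, a QIF population answers a fast input with a lag slightly larger than half a period, and the excess is caused by the noise. Strong inhibition therefore acts at high frequency as a positive feedback. The connectivity determines how the sum in \eqref{sum} is shared among the modes, but it cannot change its sign. In particular, making inhibition faster than excitation does not restore stability.

\section{Periodic solutions}\label{sec:per}

In this section the noise is constant, $D=0$, and we take $\eta=h^*$. Then $h=h^*+\kappa B(N-N^*)$, and the steady state with rates $N^*$ is the same for all $\kappa\ge0$. In other words, the external current is adjusted to the coupling so as to keep prescribed stationary rates. By Theorem \ref{th:inst} and the boundedness of $R$,
\[
\kappa_0=\inf\{\kappa\ge0:\ \text{there is an eigenvalue with }\re\lambda>0\}
\]
belongs to $(0,\infty)$.

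We know neither that the eigenvalues cross the imaginary axis transversally at $\kappa_0$, nor that they are free of resonances. For this reason we use the topological approach to Hopf bifurcation, which is due to Alexander and Yorke \cite{AY}, Ize \cite{Iz}, and Chow, Mallet-Paret and Yorke \cite{CMY}. We include the argument.

\begin{theorem}\label{th:per}
Assume (H1), (H2), $D=0$ and $\eta=h^*$. Assume also that $R(0)B$ has no eigenvalue in $(0,\infty)$, where $R(0)$ is the positive diagonal matrix given by \eqref{gain}. Then there is $\omega_0>0$ with the following property. For every small $\varepsilon>0$, the system \eqref{model}--\eqref{coupling} with a suitable coupling $\kappa_\varepsilon$ has a $2\pi/\omega_\varepsilon$-periodic solution with non-constant firing rates. As $\varepsilon\to0$, we have $(\omega_\varepsilon,\kappa_\varepsilon)\to(\omega_0,\kappa_0)$, and these solutions tend to the steady state.
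\end{theorem}

\begin{proof}
\emph{Step 1. The imaginary eigenvalues are isolated.}
The function $\Phi(\lambda,\kappa)=\det(\mathrm{Id}-\kappa R(\lambda)B)$ is holomorphic in $\{\re\lambda>-\delta\}\times\C$, for some $\delta>0$. For real $\kappa$ it commutes with conjugation. The assumption on $R(0)B$ and $\Phi(0,0)=1$ give $\Phi(0,\kappa)>0$ for $\kappa\ge0$. Let
\[
\mathcal Z=\{(\omega,\kappa)\in[0,\infty)^2:\ \Phi(i\omega,\kappa)=0\}.
\]
This set does not meet the axes, and its part over any compact range of $\kappa$ is compact.

We claim that its points with $\kappa\le\kappa_0$ are isolated. Otherwise, take a non-isolated point $(\omega',\kappa')$ with $\kappa'$ minimal, so that $0<\kappa'\le\kappa_0$. The functions $\Phi(\lambda,\kappa)$ and $\Phi(-\lambda,\kappa)$ then have a non-isolated common zero at $(i\omega',\kappa')$. Hence they both vanish on an irreducible germ of complex curve through this point. The function $\kappa$ is not constant on this curve, because $\Phi(\cdot,\kappa')\not\equiv0$. It is therefore an open map.

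Thus, for each real $\kappa$ slightly smaller than $\kappa'$, there is $\lambda$ with $\Phi(\lambda,\kappa)=\Phi(-\lambda,\kappa)=0$. Since $\kappa<\kappa_0$, this $\lambda$ is purely imaginary. It follows that $\mathcal Z$ has an accumulation point with $\kappa<\kappa'$, a contradiction.

\emph{Step 2. Choice of the frequency.}
By Step 1 there is $\varepsilon_0>0$ such that the part of $\mathcal Z$ in the strip $|\kappa-\kappa_0|\le\varepsilon_0$ is finite and lies on the line $\kappa=\kappa_0$. Let $j(\kappa)$ be the number of zeros of $\Phi(\cdot,\kappa)$ with positive real part. It vanishes for $\kappa\le\kappa_0$. It is constant on $(\kappa_0,\kappa_0+\varepsilon_0]$, and so it is positive there.

By the argument principle, the argument of $\Phi(i\omega,\kappa)$ changes by $-\pi j(\kappa)$ as $\omega$ goes from $0$ to $\infty$, for $\kappa=\kappa_0\pm\varepsilon_0$. Hence $\Phi(i\omega,\kappa)$ has nonzero winding number along the boundary of $[0,\Omega]\times[\kappa_0-\varepsilon_0,\kappa_0+\varepsilon_0]$, for large $\Omega$. Some zero inside has nonzero index. Let $p_0=(\omega_0,\kappa_0)$ be the one with the largest frequency.

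For $p=(\omega,\kappa)$ put $A_k(p)=A(ik\omega,\kappa)$. The set $\Lambda=\{k\ge1:\det A_k(p_0)=0\}$ is finite and contains $1$. We fix a small closed disc $\Delta$ centred at $p_0$ with the following properties:
\begin{itemize}
\item $A_k^{-1}$ is uniformly bounded on $\Delta$ for $|k|\notin\Lambda$;
\item $A_k$ is invertible on $\Delta\setminus\{p_0\}$ for $k\in\Lambda$.
\end{itemize}
By the choice of $\omega_0$, the winding number of $\det A_k$ along $\partial\Delta$ is some $\iota\ne0$ for $k=1$, and it is zero for $k\ge2$.

\emph{Step 3. Reduction to finite dimension.}
We look for $X(\omega t)$, with $X\in H^1(\R/2\pi\mathbb Z;\mathcal X)$ real. In Fourier coefficients, the equation is
\[
\hat X_k=\G(ik\omega)\hat g_k,\qquad g_\alpha=\kappa(Bn)_\alpha(1+w_\alpha).
\]
By Theorem \ref{th:res} this multiplier is bounded on $H^1$, uniformly in $\omega$. By dominated convergence it is strongly continuous in $\omega$.

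For small $n$, a Neumann series solves the equations for $w$, with $\|w\|_{H^1}\le C\|n\|_{H^1}$. The remaining equations are
\[
A_k(p)\hat n_k=\widehat{\mathcal N(n,p)}_k,\qquad k\in\mathbb Z .
\]
The map $\mathcal N$ is continuous, commutes with time translations and vanishes at $n=0$. On the ball of radius $r$ of $H^1$, its Lipschitz constant in $n$ is $O(r)$.

We solve the equations with $|k|\notin\Lambda$ by the contraction principle, in terms of $z=(\hat n_k)_{k\in\Lambda}$. We are left with
\[
F_k(z,p)=A_k(p)z_k+O(|z|^2)=0,\qquad k\in\Lambda,\quad z_k\in\C^m .
\]
The map $F$ is continuous. If each $z_k$ is multiplied by $e^{ik\vartheta}$, then each $F_k$ is multiplied by $e^{ik\vartheta}$.

\emph{Step 4. The degree argument.}
Substitute $z_{k,\alpha}=\zeta_{k,\alpha}^{\,k}$. The circle acts freely, by scalar multiplication, on the set of $\zeta$ for which $|z|=\varepsilon$. The quotient is $\C P^{\,r-1}$, where $r=m|\Lambda|$. Thus $F$ defines a section of a complex vector bundle of rank $r$ over the compact oriented $2r$-dimensional manifold $\C P^{\,r-1}\times\Delta$. The algebraic number of zeros of such a section, its relative Euler number, is invariant under homotopies which have no zeros on the boundary.

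For small $\varepsilon$, removing the term $O(|z|^2)$ is such a homotopy. Loops in $GL_m(\C)$ are classified by the winding number of their determinant. We identify $\Delta$ with the unit disc of $\C$. Along $\partial\Delta$ we can then deform $A_1$ to $\diag(p^\iota,1,\dots,1)$ and the other $A_k$ to the identity. Here $p^\iota$ means $\bar p^{\,|\iota|}$ if $\iota<0$.

The resulting section has exactly one zero, at which $p=0$ and only $\zeta_{1,1}$ is nonzero. Its index is $\pm\iota\prod_{k\in\Lambda}k^m\ne0$. Therefore $F$ has a zero $(z,p_\varepsilon)$ with $|z|=\varepsilon$.

At this zero $|A_k(p_\varepsilon)z_k|\le C\varepsilon^2$ for all $k\in\Lambda$, which forces $p_\varepsilon\to p_0$. The corresponding $X$ has norm $O(\varepsilon)$, and its firing rates are not constant because $z\ne0$. The densities are nonnegative by Step 5 of the proof of Theorem \ref{th:inst}.
\end{proof}

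\begin{remark}
For one inhibitory population $R(0)B<0$. Periodic solutions then bifurcate for every drift and reset allowed by (H1), every noise intensity and every prescribed stationary rate. For an excitatory-inhibitory pair, the assumption holds if $\det B>0$ and $R(0)B$ has nonpositive trace.
\end{remark}

To sum up, the balanced state of a QIF network with instantaneous synapses and Gaussian noise is unstable when the number of connections is large, and inhibition alone can sustain periodic activity. These results concern the Fokker--Planck system, and not the finite network that it approximates. We have not determined the stability of the periodic solutions, nor whether they exist for every $\kappa>\kappa_0$ or for strongly activity dependent noise. The amplitude that the oscillations reach as $\kappa\to\infty$ also remains to be found.

\end{document}
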